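\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\mg}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\title[Stability of nonspecial curves of genus $1$]{GIT stability of nonspecial
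pointed curves of arithmetic genus $1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk determined the GIT semistable loci for the action of $\G_m^n$ on the
moduli scheme $\wt{\UU}_{1,n}^{ns}$ of nonspecial $n$-pointed curves of arithmetic
genus $1$. We give a short proof of his theorem, valid over $\Z[1/6]$, which uses
neither generators nor equations for the affine charts of this scheme. We also
recover his result that the scheme is projective over an affine scheme.
\end{abstract}

\maketitle

\section*{Introduction}

Many compactifications of $\MM_{1,n}$ by singular curves have been found,
beginning with the work of Smyth \cite{Smyth-I, Smyth-modular}. Those that use
only Gorenstein curves with distinct markings were classified in \cite{BKN}, and
their moduli spaces often fail to be projective \cite{BDP}. A family of projective
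compactifications, in which non-Gorenstein curves also occur, was obtained by
Polishchuk \cite{P} as GIT quotients by a torus. The aim of this note is to give a
short proof of his description of the corresponding stability conditions.

Let $X=\wt{\UU}_{1,n}^{ns}$ be the moduli space over $\Z[1/6]$, introduced in
\cite{P-ns}, of the following data $(C,p_\bullet,v_\bullet)$: a reduced connected
projective curve $C$ of arithmetic genus $1$; distinct smooth points
$p_1,\ldots,p_n$ whose sum $D$ is ample and satisfies $H^1(C,\OO(D))=0$; and a
nonzero tangent vector $v_i$ at each $p_i$. Ampleness means that every irreducible
component carries a marked point. The torus $T=\G_m^n$ acts on $X$ by
$v_i\mapsto\la_i^{-1}v_i$. The surjection $H^0(C,\OO(D)/\OO)\to H^1(C,\OO)$, whose
source is trivialized by the $v_i$, defines an equivariant morphism
$$\pi:X\to\PP^{n-1}.$$
The first of the two theorems of \cite{P} that we reprove concerns $X$ itself.

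\medskip

\noindent
{\bf Theorem A} (=Thm.\ \ref{emb-thm}). {\it For some finitely generated
$\Z[1/6]$-algebra $A$, the scheme $X$ is isomorphic to a closed subscheme of a
projective space $\PP^N_A$, in such a way that $\OO(1)$ restricts to $\pi^*\OO(1)$.}

\medskip

The second is the main result of \cite{P}. Each curve $C$ as above has a
{\it minimal elliptic subcurve} $E$, the smallest subcurve with $H^1(E,\OO)\neq 0$
(see Sec.\ \ref{curves-sec}). Write $C_i$ for the irreducible component through
$p_i$, and set
\begin{align*}
I&=\{i \mid p_i\in E\},\\
J&=\{j\notin I \mid C_j \text{ has at least $3$ special points}\},\\
I_0&=\begin{cases}\emptyset & \text{if $E$ is smooth or nodal},\\
\{i\in I \mid C_i \text{ has at most $2$ special points}\} & \text{otherwise}.
\end{cases}
\end{align*}

\medskip

\noindent
{\bf Theorem B} (=Thm.\ \ref{GIT-thm}). {\it For a rational character
$\chi=\sum a_i\be_i$ of $T$, a point $(C,p_\bullet,v_\bullet)$ of $X$ is
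$\pi^*\OO(1)\ot\chi$-semistable exactly when
$$a_i\ge 0 \text{ for all } i,\qquad a_i=0 \text{ for } i\notin I\cup J,\qquad
\sum_{i\in I_0}a_i\le 1\le\sum_{i\in I}a_i.$$}

\medskip

For each $j$ we construct a tuple $F_j$ of global functions on $X$ whose weights are
positive multiples of $\be_j$, and we show that $F_j$ is nonzero at a point exactly
when $j\in J\cup(I\setminus I_0)$. The morphism $(\pi,F_1,\ldots,F_n)$ turns out to be
finite, so Theorem B reduces to a statement about monomials.

This plan is due to Polishchuk, and our functions are the ones he calls
$B_{jl},\Pi_j,S_j$. His proof, the only earlier one known to us, carries out the plan
in coordinates. It starts from generators for the rings of the affine charts of $X$ and
from relations computed for $n\le 3$ in \cite{P-krich, P-ns}. It then derives transition
formulas and glues three families $B_{ij}$, $E_{ij}$, $C_{jj'}(i)$ by checking polynomial
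identities on each type of overlap. The shape of the curves is obtained from a study of
boundary divisors and from the classification in \cite{LP}.
Three observations make this work unnecessary.
\begin{itemize}
\item The shape of the curves can be read off from the genus formula.
\item It is easier to glue one function $f_j$ on the universal curve than to glue
its values $B_{jl}=f_j(p_l)$. Two local definitions of $f_j$ have the same polar part,
so it suffices to compare them at one point.
\item Finiteness follows from the vanishing criterion for the $F_j$, which is needed in
any case. The common zeros of the $F_j$ are fixed by a contracting $\G_m$-action, so
Hilbert's argument about the null cone \cite{Hilbert} applies. In particular,
$E_{ij}$ and $C_{jj'}(i)$ are never constructed.
\end{itemize}
We use no result of \cite{P}. Our only input about $X$ is the existence theorem
of \cite{P-ns}, which holds in every genus and is stated below as Theorem \ref{input-thm}.

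Section \ref{g1-sec} deals with the geometry. We describe the curves in
Sec.\ \ref{curves-sec}, construct the $F_j$ in Sec.\ \ref{fun-sec}, and find their zeros
and prove finiteness in Sec.\ \ref{finite-sec}. Theorem A is deduced in
Sec.\ \ref{emb-sec}, which is not used afterwards. Section \ref{stab-sec} contains the
proof of Theorem B and of the complements on stable points and walls that
accompany it in \cite[Sec.\ 3.2]{P}.

\medskip

\noindent
{\it Conventions.} All schemes and rings are over $\Z[1/6]$, and $n\ge 1$.
Points of $X$ are geometric points. A point of a curve $C$ is {\it special} if it is
marked or is a singular point of $C$. A function on $X$, or a section of
$\pi^*\OO(N)$, has {\it weight} $\sum m_i\be_i$ if replacing each $v_i$ by $\la_iv_i$
multiplies it by $\prod\la_i^{m_i}$.

\section{Curves of genus $1$ and their moduli}\label{g1-sec}

\subsection{The moduli space}\label{moduli-sec}

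Let $U_i\sub\PP^{n-1}$ be the standard affine charts, and set $X_i=\pi^{-1}(U_i)$.

\begin{thm}[{\cite[Thm.\ 1.2.2(i),(ii)]{P-ns}, case $g=1$}]\label{input-thm}
The stack $X$ is a scheme, and $\pi$ is affine of finite type. The diagonal
$\G_m\sub T$ acts on each ring $\OO(X_i)$ with nonnegative weights, and its fixed
locus in $X$ is the image of a section of $\pi$.
\end{thm}

The line bundle $L=\pi^*\OO(1)$ has fibers $H^1(C,\OO)$. Consider a family
$(C,p_\bullet,v_\bullet)$ over a ring $R$, and let $t_i$ be a formal parameter at $p_i$
with $dt_i(v_i)=1$. A collection of polar parts at the marked points has a {\it class} in
$H^1(C,\OO)$, given by the connecting homomorphism. It comes from a function on
$C\setminus D$ if and only if its class is zero, and the function is then unique up to
a constant in $R=H^0(C,\OO)$. By the definition of $\pi$, the homogeneous coordinate
$x_i\in H^0(X,L)$ is the class of $1/t_i$. It has weight $\be_i$. Thus
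\begin{equation}\label{polar-eq}
\sum c_i/t_i \ \text{ is the polar part of a function}
\quad\Longleftrightarrow\quad \sum c_ix_i=0.
\end{equation}

\subsection{The minimal elliptic subcurve}\label{curves-sec}

Let $C$ be a reduced connected projective curve of arithmetic genus $1$ over an
algebraically closed field $k$, with normalization $\wt{C}$. Let $C'$ be its
seminormalization: it has the same points as $C$, and its local functions are the
functions on $\wt{C}$ that are constant on the fibers of $\wt{C}\to C$.
Let $\Gamma$ be the connected bipartite graph whose vertices are the irreducible
components and the singular points of $C$, and whose edges are the branches at the
singular points. The length of $\OO_{\wt{C}}/\OO_{C'}$ is the number of edges minus the
number of singular points. Taking Euler characteristics, we get the genus formula
\begin{equation}\label{genus-eq}
h^1(\OO_C)=h^1(\OO_{\wt{C}})+b_1(\Gamma)+\operatorname{length}(\OO_{C'}/\OO_C).
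\end{equation}
One term on the right equals $1$ and the other two vanish. This gives three cases.

\smallskip

\noindent
(a) $C=C'$, $\Gamma$ is a tree, one component $E$ is smooth of genus $1$, and the
others are rational.

\smallskip

\noindent
(b) $C=C'$, all components are rational, and $\Gamma$ has a unique cycle. The
components on this cycle form a nodal curve $E$, the standard $m$-gon for some $m\ge 1$.

\smallskip

\noindent
(c) $\Gamma$ is a tree, all components are rational, and $\OO_{C'}/\OO_C$ has length $1$
and is supported at a point $q$. Let $\mg\sub\OO_{C,q}$ and $\mg'\sub\OO_{C',q}$ be the
maximal ideals. Since $\mg$ kills $\OO_{C'}/\OO_C$, it is an ideal in $\OO_{C',q}$.
It has colength $2$, so it contains $(\mg')^2$. Hence
\begin{equation}\label{xi-eq}
\OO_{C,q}=\{g\in\OO_{C',q} \mid \textstyle\sum_\beta\xi_\beta(g)=0\}
\end{equation}
for some tangent vectors $\xi_\beta$, not all zero, at the points $\beta\in\wt{C}$ over $q$.
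Let $E$ be the union of the components with $\xi_\beta\neq 0$. If there are $m$ of them,
then $E$ is the elliptic $m$-fold curve of \cite[Sec.\ 2]{Smyth-I}. It is neither smooth nor nodal.

\smallskip

In each case $h^1(\OO_E)=1$. For a subcurve that does not contain $E$, all three terms in
the genus formula vanish; in case (c) this is because the equation in \eqref{xi-eq} can
always be solved on an omitted branch of $E$. So $E$ is the minimal elliptic subcurve.
The rest of $C$ consists of trees of projective lines, each attached transversally at
one point of $E$. This is the fundamental decomposition of \cite[Sec.\ 2.2]{P}, which for
Gorenstein curves goes back to \cite[Lem.\ 3.1]{Smyth-I}.

\subsection{Global functions}\label{fun-sec}

Consider a family $(C,p_\bullet,v_\bullet)$ over an arbitrary ring $R$, together with a
trivialization of $L$, so that $x_1,\ldots,x_n\in R$.

Suppose that $x_i$ is invertible. Then the class of any polar part can be cancelled by a
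unique multiple of $1/t_i$. So $H^0(\OO(p_i))=R$, and $\OO(C\setminus p_i)$ contains a
function with leading term $t_i^{-r}$ for every $r\ge 2$. It follows that there are unique
$\wp_i,y_i\in\OO(C\setminus p_i)$, with leading terms $(x_it_i)^{-2}$ and $(x_it_i)^{-3}$,
that satisfy an equation of the form
\begin{equation}\label{W-eq}
y_i^2=\wp_i^3+\Pi\wp_i+S,\qquad \Pi,S\in R.
\end{equation}
Indeed, for any pair with these leading terms, the monomials $\wp_i^r$, $\wp_i^ry_i$ form a basis
of $\OO(C\setminus p_i)$. The freedom $\wp_i\mapsto\wp_i+c$, $y_i\mapsto y_i+c'\wp_i+c''$
is exactly used up by completing the square and the cube. We also see that
$\OO(C\setminus p_i)$ is the coordinate ring of the affine cubic \eqref{W-eq}.
In terms of the parameter $\tau_i=\wp_i/y_i=x_it_i+\ldots$, equation \eqref{W-eq} gives
$$\wp_i=\tau_i^{-2}+O(\tau_i^2).$$

For $j\neq i$, by \eqref{polar-eq} there is a unique $h_{ij}\in H^0(\OO(p_i+p_j))$ with
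$$h_{ij}=1/t_j+O(1) \ \text{ at } p_j,\qquad h_{ij}=-x_j/\tau_i+O(\tau_i) \ \text{ at } p_i.$$
The function
$$(\wp_i-\wp_i(p_j))h_{ij}+x_jy_i=\wp_i\cdot(h_{ij}+x_j/\tau_i)-\wp_i(p_j)h_{ij}$$
lies in $H^0(\OO(p_i))=R$. Its coefficient of $1/\tau_i$ therefore vanishes, which means that
$$h_{ij}=-x_j\bigl(\tau_i^{-1}+\wp_i(p_j)\tau_i\bigr)+O(\tau_i^2).$$
Following a transition formula of \cite[Sec.\ 2.3]{P}, we set
\begin{equation}\label{f-eq}
f_i^{(i)}=x_i^2\wp_i,\qquad
f_j^{(i)}=h_{ij}^2-x_j^2\bigl(\wp_i+\wp_i(p_j)\bigr)\ \text{ for } j\neq i.
\end{equation}
The expansions above show that $f_j^{(i)}$ is regular away from $p_j$, has leading term
$t_j^{-2}$, and satisfies
\begin{equation}\label{value-eq}
f_j^{(i)}(p_i)=x_j^2\wp_i(p_j)\ \text{ for } j\neq i.
\end{equation}

To see that these objects do not depend on $i$ we need one identity. On a smooth curve it is
the classical formula of Frobenius and Stickelberger,
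$(\zeta(a)+\zeta(b)+\zeta(c))^2=\wp(a)+\wp(b)+\wp(c)$ for $a+b+c=0$.

\begin{lem}\label{add-lem}
Suppose that $x_i$ and $x_m$ are invertible, where $i\neq m$. Then the equations
\eqref{W-eq} for $i$ and for $m$ have the same coefficients, and $\wp_i(p_m)=\wp_m(p_i)$.
Moreover, $h_{im}=x_mu$ and $h_{mi}=-x_iu$ for a function $u$ satisfying
\begin{equation}\label{add-eq}
u^2=\wp_i+\wp_m+\wp_i(p_m).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{polar-eq}, $H^0(\OO(p_i+p_m))$ has a basis $1,u$, where $u$ has polar parts
$-1/\tau_i$ and $1/\tau_m$. Put $P=\wp_i-\wp_i(p_m)$ and $Q=\wp_m-\wp_m(p_i)$.
Both $u^2-P-Q$ and $PQ$ lie in $H^0(\OO(p_i+p_m))$. After adding a constant to $u$ we can
therefore write
$$u^2=P+Q+3b,\qquad PQ=2eu+c,$$
with $b,c,e\in R$. Multiplying the first equation by $P^2$ or $Q^2$ and using the second, we get
$$(e-uP)^2=P^3+3bP^2+cP+e^2,\qquad (uQ-e)^2=Q^3+3bQ^2+cQ+e^2.$$
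So the pairs $(P+b,\,e-uP)$ and $(Q+b,\,uQ-e)$ satisfy one and the same equation of the form
\eqref{W-eq}. They are regular away from $p_i$ and $p_m$ respectively and have the required
leading terms. By uniqueness they are $(\wp_i,y_i)$ and $(\wp_m,y_m)$. Hence
$b=\wp_i(p_m)=\wp_m(p_i)$, and \eqref{add-eq} follows. By \eqref{add-eq}, the expansions of $u$
in $\tau_i$ and in $\tau_m$ have no constant term. Thus $h_{im}=x_mu$ and $h_{mi}=-x_iu$.
\end{proof}

\begin{prop}\label{glue-prop}
If $x_i$ and $x_m$ are invertible, then $f_j^{(i)}=f_j^{(m)}$ for every $j$.
\end{prop}

\begin{proof}
We may assume $i\neq m$. For $j\in\{i,m\}$ the assertion is \eqref{add-eq} multiplied by
$x_j^2$. Let $j\neq i,m$. The function $h_{ij}u-x_j\wp_i$ is regular at $p_i$, and its polar
parts at $p_j$ and $p_m$ are $u(p_j)/t_j$ and $h_{ij}(p_m)/\tau_m$. By \eqref{polar-eq},
$$h_{ij}(p_m)=-x_ju(p_j).$$
Hence $h_{ij}-x_j(u-u(p_j))$, which is regular at $p_i$, has the expansion
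$-x_j/\tau_m+O(\tau_m)$ at $p_m$, and so equals $h_{mj}$. In particular, $h_{ij}-h_{mj}$
vanishes at $p_j$, so $h_{ij}^2-h_{mj}^2$ is regular there. It follows that
$f_j^{(i)}-f_j^{(m)}$ has no poles, i.e., it is a constant. This constant is zero, because
\eqref{add-eq} and \eqref{value-eq} give
\[
f_j^{(i)}(p_m)=x_j^2\bigl(u(p_j)^2-\wp_i(p_m)-\wp_i(p_j)\bigr)
=x_j^2\wp_m(p_j)=f_j^{(m)}(p_m).\qedhere
\]
\end{proof}

By uniqueness, these constructions commute with base change. A change of the trivialization
of $L$ multiplies $x_j,\wp_i,\Pi,S$ by $c,c^{-2},c^{-4},c^{-6}$ for some unit $c$, and it
preserves $h_{ij}$. Thus the $f_j^{(i)}$ glue to a function $f_j$ on the complement of $p_j$
in the universal curve over $X$, and $x_j^4\Pi$, $x_j^6S$ are global functions on $X$.
Replacing each $v_j$ by $\la_jv_j$ preserves $\wp_i,\Pi,S$ and multiplies $x_j$ and
$h_{ij}$ by $\la_j$.

\begin{defi}
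For $1\le j\le n$, let $F_j:X\to\A^{n+1}$ be the morphism with coordinates
$$f_j(p_l)\ \ (l\neq j),\qquad x_j^4\Pi,\qquad x_j^6S.$$
These have weights $2\be_j$, $4\be_j$ and $6\be_j$ respectively.
\end{defi}

\subsection{Zeros of the global functions and finiteness}\label{finite-sec}

\begin{prop}\label{zeros-prop}
Let $z=(C,p_\bullet,v_\bullet)$ be a point of $X$. Then

\noindent
(i) $x_j(z)\neq 0$ if and only if $j\in I$;

\noindent
(ii) $F_j(z)\neq 0$ if and only if $j\in J\cup(I\setminus I_0)$.
\end{prop}

\begin{proof}
By \eqref{polar-eq}, $x_j=0$ exactly when $\OO(C\setminus p_j)$ contains a function with a
simple pole. A function on $C'\setminus p_j$ is constant on each component other than $C_j$.
So $\OO(C'\setminus p_j)$ is the ring of functions on $\wt{C}_j\setminus p_j$, subject to one
condition if $C_j$ lies on a cycle of $\Gamma$: the values at the two branches that belong to
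the cycle must agree.

Suppose first that $j\in I$ and that we are in case (a) or (b), so that $I_0=\emptyset$. Then
$\Spec\OO(C\setminus p_j)$ is a punctured elliptic curve, or an affine line with two points
identified. Neither has a function with a simple pole, so $x_j\neq 0$. Neither is the cuspidal
cubic, so $(\Pi,S)\neq(0,0)$ and $F_j(z)\neq 0$.

In the remaining cases $\wt{C}_j\simeq\PP^1$, and $C_j$ lies on no cycle. If $j\notin I$, let
$q_j\in C_j$ be the first singular point on the path in $\Gamma$ from $C_j$ to $E$.
If $j\in I$, we are in case (c), and we put $q_j=q$. Note that in case (c) we have $q_j=q$
whenever $q\in C_j$. Now
$$\OO(C'\setminus p_j)=k[u_j],$$
where $u_j$ restricts to the coordinate on $\wt{C}_j$ that has polar part $1/t_j$ and vanishes
at $q_j$. If $j\notin I$, then $u_j$ vanishes on $E$, so it is a function on $C\setminus p_j$
(in case (c) use \eqref{xi-eq}), and $x_j=0$. If $j\in I$, then \eqref{xi-eq} gives
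$\OO(C\setminus p_j)=k[u_j^2,u_j^3]$, and $x_j\neq 0$. This completes the proof of (i).

In both of these cases we have
$$f_j=u_j^2,\qquad x_j^4\Pi=x_j^6S=0.$$
For $j\notin I$ this follows from \eqref{f-eq}, since $x_j=0$ and $h_{ij}=u_j$ for any $i\in I$.
For $j\in I$ it holds because $\wp_j=(u_j/x_j)^2$ and $y_j=(u_j/x_j)^3$.

It remains to see that $u_j(p_l)\neq 0$ for some $l\neq j$ if and only if $C_j$ has a special
point besides $p_j$ and $q_j$. If there is no such point, then $u_j$ vanishes on all other
components, and these contain all other marked points. If $r$ is such a point, then
$u_j(r)\neq 0$, and we are done if $r$ is marked. Otherwise $r$ is a singular point at which
$C=C'$, so it lies on a second component. That component carries a marked point $p_l$, and
$u_j(p_l)=u_j(r)\neq 0$.
\end{proof}

\begin{cor}\label{finite-cor}
The $T$-equivariant morphism
$$\Phi=(\pi,F_1,\ldots,F_n):X\to\PP^{n-1}\times(\A^{n+1})^n$$
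is finite.
\end{cor}

\begin{proof}
Let $z$ be a common zero of the $F_j$. By Proposition \ref{zeros-prop}, $J=\emptyset$ and
$I_0=I\neq\emptyset$. So we are in case (c), and each component has just one marked point and one
singular point. Since $C$ is connected, all components pass through $q$. Multiplying all the
coordinates $u_j$ by the same scalar preserves \eqref{xi-eq}. This gives an automorphism of
$(C,p_\bullet)$ that rescales all the $v_j$ by an arbitrary common factor. Thus $z$ is fixed by
the diagonal $\G_m$, and it lies on the section of $\pi$ from Theorem \ref{input-thm}.

Now grade $B=\OO(X_i)$ by the diagonal $\G_m$, and let $\mathfrak{a}\sub B$ be the ideal generated
by the coordinates of all the $F_j$. We have shown that $\OO(U_i)$ surjects onto
$B/\sqrt{\mathfrak{a}}$. So the finitely generated $\OO(U_i)$-algebra $B/\mathfrak{a}$ is integral,
hence finite, over $\OO(U_i)$. Choose finitely many homogeneous elements of $B$ that span it.
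The grading of $B$ is nonnegative, $\OO(U_i)$ lies in degree $0$, and the coordinates of the $F_j$
have positive degrees. By induction on the degree, the chosen elements span $B$ over
$\OO(U_i\times(\A^{n+1})^n)$.
\end{proof}

From now on $A$ denotes the coordinate ring of $(\A^{n+1})^n$, so that the target of $\Phi$ is
$\PP^{n-1}_A$. For a coherent sheaf $\mathcal{F}$ on $\PP^{n-1}_A$, the module
$\bigoplus_{N\ge 0}H^0(\mathcal{F}(N))$ is finitely generated over $A[x_1,\ldots,x_n]$, by Serre's
theorems \cite[III, \S\S 2.2--2.3]{EGA}. Taking $\mathcal{F}=\Phi_*\OO_X$, we find that
\begin{equation}\label{Serre-eq}
\bigoplus_{N\ge 0}H^0(X,L^N) \ \text{ is a finite module over } A[x_1,\ldots,x_n].
\end{equation}

\subsection{The projective embedding}\label{emb-sec}

To pass from a finite morphism to an embedding, we recover a curve from Laurent expansions in
canonical parameters. This is the idea of the Krichever map, as used in \cite{P-krich}.

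\begin{thm}\label{emb-thm}
Any finite set of generators of the $A$-module $H^0(X,L)$ defines a closed embedding
$\iota:X\to\PP^N_A$ with $\iota^*\OO(1)\simeq L$.
\end{thm}

\begin{proof}
Such sets exist by \eqref{Serre-eq}. The morphism $\iota$ is defined because the $x_i$ generate $L$,
and it is proper because $X$ is proper over $A$. A proper monomorphism is a closed embedding
\cite[IV, 18.12.6]{EGA}. So it suffices to show that an $R$-point of $X_i$ is determined by the values
of the functions $s/x_i$, where $s\in H^0(X,L)$.

As $2$ is invertible, the condition $f_j=t_j^{-2}$ singles out a formal parameter $t_j$ compatible
with $v_j$, over all of $X$. For $r\ge 1$ let $w_{jr}\in H^0(X,L)$ be the class of $t_j^{-r}$.
The $L$-valued polar part $x_it_j^{-r}-w_{jr}t_i^{-1}$ has class zero. It therefore comes from a unique
$L$-valued function $g_{jr}$, defined on the complement of $D$ in the universal curve over $X$,
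whose expansion in $t_i$ has no constant term. All Laurent coefficients of $g_{jr}$ at all marked
points lie in $H^0(X,L)$.

For an $R$-point of $X_i$ we have $H^0(\OO(p_i))=R$, so $1$ and the functions $g_{jr}/x_i$ span
$\OO(C\setminus D)$. Hence the values of the $s/x_i$ determine $\OO(C\setminus D)$ as a subalgebra of
$\bigoplus_jR((t_j))$. This subalgebra, filtered by the order of poles, determines
$C=\Proj\bigoplus_{m\ge 0}H^0(\OO(mD))$ together with the maps $\Spec R[[t_j]]\to C$. These maps
determine the $p_j$ and the $v_j$.
\end{proof}

\section{Stability conditions}\label{stab-sec}

\subsection{Semistable points}

Let $\chi=\sum a_i\be_i\in\Q^n$. By definition, a point $z\in X$ is $L\ot\chi$-semistable if for some
$N>0$ there is a section $s\in H^0(X,L^N)$ of weight $N\chi$ whose nonvanishing locus $X_s$ is affine
and contains $z$.

\begin{thm}\label{GIT-thm}
A point $z=(C,p_\bullet,v_\bullet)$ is $L\ot\chi$-semistable if and only if $a_i\ge 0$ for all $i$,
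$a_i=0$ for $i\notin I\cup J$, and
$$\sum_{i\in I_0}a_i\le 1\le\sum_{i\in I}a_i.$$
\end{thm}

\begin{proof}
The polynomial ring $A[x_1,\ldots,x_n]$ over $\Z[1/6]$ is graded by the weight and by the degree in
the $x_i$. We claim that $z$ is semistable if and only if some monomial in this ring, of degree $N>0$ and
weight $N\chi$, is nonzero at $z$. The nonvanishing locus of such a monomial is a principal open subset
of some $X_i$, so it is affine. Conversely, let $s\in H^0(X,L^N)$ have weight $N\chi$, with
$s(z)\neq 0$. By \eqref{Serre-eq} there is an equation
$$s^d+c_1s^{d-1}+\ldots+c_d=0,\qquad c_r\in A[x_1,\ldots,x_n].$$
Passing to homogeneous components, we may assume that $c_r$ has degree $rN$ and weight $rN\chi$.
Some $c_r$ is nonzero at $z$, and then so is one of its monomials. This proves the claim.

By Proposition \ref{zeros-prop}, such a monomial exists if and only if
\begin{equation}\label{chi-eq}
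\chi=\sum_{i\in I}\alpha_i\be_i+\sum_{j\in J\cup(I\setminus I_0)}\beta_j\be_j
\quad\text{with }\ \alpha_i,\beta_j\in\Q_{\ge 0},\ \ \sum_{i\in I}\alpha_i=1.
\end{equation}
This says that all $a_i\ge 0$, that $a_i=0$ for $i\notin I\cup J$, and that there are rational
numbers $(\alpha_i)_{i\in I}$ with sum $1$, such that $\alpha_i=a_i$ for $i\in I_0$ and
$0\le\alpha_i\le a_i$ for $i\in I\setminus I_0$. Under the last two constraints, $\sum\alpha_i$ takes
exactly the rational values from $\sum_{i\in I_0}a_i$ to $\sum_{i\in I}a_i$.
\end{proof}

\subsection{Stable points and walls}

\begin{cor}\label{stable-cor}
(i) The stabilizer of $z$ in $T$ is finite and reduced if and only if $I\cup J=\{1,\ldots,n\}$ and
$I_0\neq I$.

\noindent
(ii) If these conditions hold, all $a_i>0$, and $\sum_{i\in I_0}a_i<1<\sum_{i\in I}a_i$, then $z$ is
$L\ot\chi$-stable.

\noindent
(iii) Suppose that $\chi$ lies on none of the hyperplanes $a_i=0$ and $\sum_{i\in K}a_i=1$, where
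$\emptyset\neq K\sub\{1,\ldots,n\}$. Then every semistable point is stable, and the semistable locus
depends only on the chamber containing $\chi$.
\end{cor}

\begin{proof}
(i) The stabilizer of $\Phi(z)$ is defined by the equations $\la_i=\la_{i'}$ for $i,i'\in I$, and
$\la_j^d=1$ for each nonzero coordinate of $F_j(z)$ of weight $d\be_j$. Here $d\in\{2,4,6\}$. If the
conditions hold, then this group lies in the finite \'etale group $\mu_{12}^n$, and so does the
stabilizer of $z$. If they fail, then it contains a one-dimensional torus. This torus preserves the
finite fiber of $\Phi$ through $z$, so it fixes $z$.

\noindent
(ii) In \eqref{chi-eq} we can take $\alpha_i=\theta a_i$ for $i\in I\setminus I_0$, with a suitable
$0<\theta<1$. Then all $\alpha_i$ and $\beta_j$ are positive. The resulting monomial $s$ involves every
$x_i$ with $i\in I$, and a coordinate of every $F_j$ with $j\in J\cup(I\setminus I_0)$. As in (i), all
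points of $X_s$ have finite stabilizers. Hence all orbits in the geometric fibers of $X_s$ are closed,
and $z$ is stable.

\noindent
(iii) For such $\chi$, Theorem \ref{GIT-thm} shows that a semistable point satisfies the hypotheses
of (ii). The conditions in that theorem do not change within a chamber.
\end{proof}

\begin{rems}
1. Finiteness of $\Phi$ is preserved by base change. So the same proof gives the same semistable locus
over any noetherian $\Z[1/6]$-algebra, for example over any field of characteristic $\neq 2,3$.

\noindent
2. The monomials of degree $N$ and weight $N\chi$, for all $N\ge 0$, span a finitely generated
subalgebra of $A[x_1,\ldots,x_n]$ whose degree zero part is $\Z[1/6]$. Taking invariants in
\eqref{Serre-eq}, we see that the GIT quotient of $X$ is finite over the $\Proj$ of this subalgebra.
This recovers the projectivity of the quotients over $\Z[1/6]$, proved in \cite[Sec.\ 3.2]{P}.
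\end{rems}

\end{document}
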